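\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\NE}{NE}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Nslc}{Nslc}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\title{\large\textbf{ON FLAT FIBRATIONS OF FANO MANIFOLDS\\ WITH SINGULAR FIBERS}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By \cite{KMM92}, the base of a smooth fibration of a complex Fano manifold is Fano. By \cite{Wis91}, the same holds for a conic bundle without double lines. We determine, for a flat fibration $f\colon X\to Z$ of a Fano manifold with any relative dimension $r$, the optimal bound on the dimension of the singular loci of the fibers which forces $Z$ to be Fano. If $-K_X$ is divisible by $k\le r$ over $Z$, we prove that $Z$ is Fano as soon as these loci have dimension less than $k$. In particular, isolated singularities are always allowed. An explicit construction shows that the bound is sharp for all $1\le k\le r$, and that beyond it $-K_Z$ can be arbitrarily negative on a curve. It follows that Wi\'sniewski's theorem fails in every relative dimension $r\ge 2$, even if all fibers are integral, and that normality of the fibers suffices exactly when $r\le 2$.
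\end{abstract}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $X$ be a complex Fano manifold. A \emph{flat fibration} of $X$ is a flat morphism $f\colon X\to Z$ onto a projective variety, such that $f_*\cO_X=\cO_Z$ and $r:=\dim X-\dim Z\ge 1$. The base $Z$ is then smooth, and it is log Fano \cite{PS09,FG12}, but it need not be Fano \cite{Wis91}. To study $X$ by induction on the dimension, one needs conditions on the fibers which ensure that it is. There are two classical results of this kind.

\begin{theorem}[\cite{KMM92}, Corollary 2.9]\label{KMM}
If $X$ is Fano and $f\colon X\to Z$ is a smooth fibration, then $Z$ is Fano.
\end{theorem}

\begin{theorem}[\cite{Wis91}, Proposition 4.3]\label{Wis}
If $X$ is Fano and $f\colon X\to Z$ is a conic bundle with reduced fibers, then $Z$ is Fano.
\end{theorem}

Both are standard tools in the classification of Fano manifolds; see \cite{Cas26} for a recent use. Theorem \ref{KMM} has been extended to weak Fano manifolds in \cite{FG12}, and to fibers with $F$-pure singularities in \cite{Eji19}.

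This paper deals with the following question, for which we know of no answer in the literature when $r\ge 2$. Does Theorem \ref{Wis} hold in higher relative dimension, and if not, how small must the singular loci of the fibers be? The answer depends on the divisibility of the anticanonical class along the fibers. Given an integer $k\ge1$, we say that $-K_X$ is \emph{divisible by $k$ over $Z$} if
\begin{equation}\label{index}
-K_X\sim kH+f^*M
\end{equation}
for some Cartier divisors $H$ on $X$ and $M$ on $Z$. This always holds for $k=1$.

\begin{theorem}[Theorem \ref{descent}]\label{descentIntro}
Let $f\colon X\to Z$ be a flat fibration of a Fano manifold, of relative dimension $r$, and assume that $-K_X$ is divisible by $k\le r$ over $Z$. If
\[
\dim\Sing(F)<k\quad\text{for every fiber }F,
\]
then $Z$ is Fano. It is even enough that the locus where $F$ is not semi-log canonical has dimension less than $k$.
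\end{theorem}

For $k=1$, this says that $Z$ is Fano whenever the fibers have isolated singularities, which contains both Theorem \ref{KMM} and Theorem \ref{Wis}. For $k=r$ it applies to quadric bundles with reduced fibers, and for $k=r-1$ to del Pezzo fibrations with normal fibers.

The bound cannot be improved for any value of $r$ and $k$.

\begin{theorem}[Theorem \ref{examples}]\label{examplesIntro}
Let $1\le k\le r$ and $s\ge 1$ be integers. There is a flat fibration $f\colon X\to Z$ of a Fano manifold, of relative dimension $r$, such that:
\begin{itemize}
\item $-K_X$ is divisible by $k$ over $Z$;
\item $\dim\Sing(F)\le k$ for every fiber $F$;
\item $Z$ contains a smooth rational curve $\ell$ with $-K_Z\cdot\ell=1-s$.
\end{itemize}
If $k<r$, then $f$ can be chosen so that all its fibers are integral.
\end{theorem}

The case $r=1$ goes back to Wi\'sniewski \cite{Wis91}; see also \cite[Chapter 3]{Deb01}. There the fibers over $\ell$ are double lines. Together, the two theorems answer the question above.

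\begin{corollary}\label{answer}
Fix $r\ge1$, and consider flat fibrations $f\colon X\to Z$ of Fano manifolds of relative dimension $r$.
\begin{itemize}
\item[(i)] If all fibers have isolated singularities, then $Z$ is Fano. For every $r$, this fails if the fibers are allowed to be singular along a curve.
\item[(ii)] Normality of all fibers forces $Z$ to be Fano if and only if $r\le2$.
\item[(iii)] Reducedness of all fibers forces $Z$ to be Fano if and only if $r=1$. The same holds for integrality.
\end{itemize}
\end{corollary}

The proof of Theorem \ref{descentIntro} has two steps. First we show that the non-semi-log canonical locus of a reduced fiber is either empty or of dimension at least $k$ (Theorem \ref{locus}), by counting the zeros of its Hilbert polynomial. The closest earlier result is due to Beltrametti, H\"oring and Novelli \cite{BHN15}: a non-empty non-klt locus of a normal Fano variety of index $k$ has dimension at least $k-1$, and equality forces the variety to be log canonical. This already gives the first step for normal fibers with $\dim\Sing(F)<k$. We work instead with the Du Bois complex, so that the fiber may be reducible or non-normal and its non-klt locus may be large. The idea of ruling out a small non-Du Bois locus by means of global cohomology comes from Koll\'ar and Kov\'acs \cite{KK10,Kov12}.

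The second step shows that $Z$ is Fano when all fibers are semi-log canonical. It is a variant of the known principle that a relative anticanonical divisor over a curve cannot be ample (see \cite{KMM92,AD13,Eji19}), and we include a short proof of the version we need.

\paragraph{Structure of the paper.} Section 2 concerns the singularities of the fibers, and Section 3 contains the proof of Theorem \ref{descentIntro}. In Section 4 we introduce two hypersurface bundles and give conditions on the base under which they are Fano. In Section 5 we choose the base, and we prove Theorem \ref{examplesIntro} and Corollary \ref{answer}.

\paragraph{Notation and conventions.} All schemes are of finite type over $\mathbb{C}$. Fibers are scheme-theoretic fibers over closed points, and the empty set has dimension $-1$.

We abbreviate ``semi-log canonical'' to slc. For a Gorenstein scheme $F$, we denote by $\Nslc(F)\subseteq\Sing(F)$ the set of points where $F$ is not slc. It includes the points where $F$ is not reduced.

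A flat fibration $f\colon X\to Z$ of a smooth projective variety is \emph{$K$-negative} if $-K_X$ is $f$-ample. The cone spanned by the numerical classes of curves in $X$ is denoted by $\NE(X)$. For a vector bundle $\mathcal{E}$, the projective bundle $\PP(\mathcal{E})$ parametrizes rank one quotients.

\section{Singularities of the fibers}

\subsection{Du Bois singularities}
A reduced scheme $V$ carries a complex $\underline{\Omega}^0_V\in D^b_{\mathrm{coh}}(V)$ and a natural map $\cO_V\to\underline{\Omega}^0_V$ \cite{DB81}. One says that $V$ is \emph{Du Bois} at the points where this map is a quasi-isomorphism. Let $\omega_V^\bullet$ be the dualizing complex, and set
\[
\underline{\omega}^\bullet_V:=R\mathcal{H}om(\underline{\Omega}^0_V,\omega_V^\bullet).
\]
We will use the following known results, in which $V$ is reduced but may be reducible.

\begin{itemize}
\item[(D1)] If $V$ is projective and $\mathcal{L}$ is an ample line bundle, then
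\[
H^j(V,\mathcal{L}^{-t})\longrightarrow\mathbb{H}^j(V,\underline{\Omega}^0_V\otimes\mathcal{L}^{-t})
\]
is surjective for all $j$ and all $t\ge0$ (\cite{DB81} for $t=0$, and \cite[\S3]{KS16} in general).
\item[(D2)] The natural map $\underline{\omega}^\bullet_V\to\omega_V^\bullet$ is injective on every cohomology sheaf \cite[Theorem 3.3]{KS16}.
\item[(D3)] If an effective Cartier divisor $D\subset V$ is Du Bois, then $V$ is Du Bois along $D$ \cite[Theorem 4.1]{KS16}.
\item[(D4)] If $V$ is Gorenstein, then it is Du Bois if and only if it is slc (see \cite[\S4]{Doh08} and \cite{KSS10} for ``only if'', and \cite{KK10} and \cite[Corollary 6.32]{Kol13} for ``if'').
\item[(D5)] If $V$ is projective and slc and $\mathcal{L}$ is an ample line bundle, then $H^j(V,\omega_V\otimes\mathcal{L})=0$ for all $j>0$ (\cite[Theorem 1.8]{Fuj14}; see \cite[\S6]{KSS10} for the Cohen--Macaulay case).
\end{itemize}

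\subsection{Setting}\label{settingFibers}
Let $X$ be a smooth projective variety and $f\colon X\to Z$ a $K$-negative flat fibration of relative dimension $r$. Assume that \eqref{index} holds, so that $H$ is $f$-ample.

Regularity descends along faithfully flat morphisms, hence $Z$ is smooth. Every fiber $F$ is therefore a local complete intersection of pure dimension $r$, with trivial normal bundle. In particular $F$ is Gorenstein. Writing $\cO_F(1):=\cO_X(H)|_F$, adjunction gives
\[
\omega_F\simeq\cO_X(K_X)|_F\simeq\cO_F(-k).
\]

\begin{lemma}\label{cohomology}
Let $F$ be any fiber of $f$. Then:
\begin{itemize}
\item[(i)] $h^0(F,\cO_F)=1$, and $H^j(F,\cO_F)=0$ for $j>0$;
\item[(ii)] $H^j(F,\omega_F(t))=0$ for all $j$ and all $1\le t\le k-1$;
\item[(iii)] $H^j(F,\omega_F)=0$ for $j<r$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $t\ge1$. By relative Kodaira vanishing, $R^jf_*\cO_X(K_X+tH)=0$ for all $j>0$. Since $f$ is flat, cohomology and base change shows that $H^j(F,\omega_F(t))=0$ for all $j>0$ and every fiber $F$. It follows that $h^0(F,\omega_F(t))=\chi(F,\omega_F(t))$ does not depend on $F$.

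A general fiber is smooth, connected and of positive dimension, and $\omega_F(t)\simeq\cO_F(t-k)$. Thus $h^0(F,\omega_F(t))$ equals $0$ for $1\le t<k$, and $1$ for $t=k$. This proves (i) and (ii). Statement (iii) follows from (i) by Serre duality.
\end{proof}

\subsection{The non-slc locus}

\begin{theorem}\label{locus}
In the setting of Section \ref{settingFibers}, let $F$ be a reduced fiber which is not slc. Then
\[
\dim\Nslc(F)\ge k.
\]
If equality holds, then $\Nslc(F)$ has exactly one irreducible component $\Gamma$ of dimension $k$, and $H^k\cdot\Gamma=1$. If moreover $k=1$, then $\Gamma\simeq\PP^1$.
\end{theorem}
\begin{proof}
We first put a scheme structure on $\Nslc(F)$. As $F$ is Gorenstein of pure dimension $r$, we have $\omega_F^\bullet=\omega_F[r]$ with $\omega_F$ invertible. By (D2), the complex $\underline{\omega}_F^\bullet$ has cohomology only in degree $-r$, and this cohomology is a subsheaf of $\omega_F$. Hence
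\[
\underline{\omega}^\bullet_F\simeq(\mathcal{I}_W\otimes\omega_F)[r]
\]
for a closed subscheme $W\subset F$. By biduality, $\cO_F\to\underline{\Omega}^0_F$ is a quasi-isomorphism exactly outside $W$. By (D4), the support of $W$ is $\Nslc(F)$. In particular $W\neq\emptyset$, and $\dim W<r$ because $F$ is reduced.

Apply (D1) to $\mathcal{L}=\cO_F(1)$ and take duals. By Grothendieck duality, the map
\[
H^j\bigl(F,\mathcal{I}_W\otimes\omega_F(t)\bigr)\longrightarrow H^j\bigl(F,\omega_F(t)\bigr)
\]
is injective for all $j$ and all $t\ge0$. Therefore all connecting homomorphisms of the sequence
\[
0\longrightarrow\mathcal{I}_W\otimes\omega_F(t)\longrightarrow\omega_F(t)\longrightarrow\cO_W(t-k)\longrightarrow0
\]
vanish, and we get surjections
\begin{equation}\label{surjection}
H^j\bigl(F,\omega_F(t)\bigr)\twoheadrightarrow H^j\bigl(W,\cO_W(t-k)\bigr)\qquad\text{for all }j\text{ and all }t\ge0.
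\end{equation}

Let $0\le t\le k-1$. By Lemma \ref{cohomology}, the source of \eqref{surjection} is zero unless $t=0$ and $j=r$. In that case the target is zero, since $\dim W<r$. Thus the Hilbert polynomial $P(t):=\chi(W,\cO_W(t))$ satisfies
\[
P(-1)=P(-2)=\dots=P(-k)=0.
\]
On the other hand, $W$ is non-empty and $\cO_W(1)$ is ample, so $P$ is a non-zero polynomial of degree $\dim W$. We conclude that $\dim W\ge k$.

Now take $t=k$ in \eqref{surjection}. By Lemma \ref{cohomology}(i) we get $h^0(W,\cO_W)=1$ and $H^j(W,\cO_W)=0$ for $j>0$, so that $P(0)=1$. If $\dim W=k$, this forces $P(t)=\binom{t+k}{k}$. Hence $W$ has degree $1$ with respect to $H$. It then has a single component $\Gamma$ of dimension $k$, and $H^k\cdot\Gamma=1$.

Finally, if $\dim W=k=1$, then $H^1(\Gamma,\cO_\Gamma)$ is a quotient of $H^1(W,\cO_W)=0$. So the integral curve $\Gamma$ is isomorphic to $\PP^1$.
\end{proof}

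\section{Conditions for the base to be Fano}

\begin{proposition}\label{notAmple}
Let $f\colon X\to Z$ be a flat fibration of a smooth projective variety, and assume that all its fibers are slc. Then, for every irreducible curve $C\subset Z$, the divisor $-K_X+f^*K_Z$ is not ample on $f^{-1}(C)$.
\end{proposition}
\begin{proof}
Let $B\to C$ be the normalization and set $V:=X\times_ZB$, with projections $g\colon V\to B$ and $\mu\colon V\to X$. The morphism $\mu$ is finite. The morphism $g$ is flat, with reduced, connected and Gorenstein fibers. Hence $V$ is reduced and Gorenstein, and $g_*\cO_V=\cO_B$. The relative dualizing sheaf commutes with base change, so
\[
\omega_V\otimes\mathcal{L}\simeq g^*\omega_B,\qquad\text{where }\mathcal{L}:=\mu^*\cO_X(-K_X+f^*K_Z).
\]
Each fiber of $g$ is a Cartier divisor in $V$, and it is Du Bois by (D4). Thus $V$ is Du Bois by (D3), and slc by (D4).

Suppose that $-K_X+f^*K_Z$ is ample on $f^{-1}(C)$. Then $\mathcal{L}$ is ample, and (D5) gives $H^1(V,g^*\omega_B)=0$. However, the Leray spectral sequence gives an injection
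\[
\mathbb{C}\simeq H^1(B,\omega_B)=H^1(B,g_*g^*\omega_B)\hookrightarrow H^1(V,g^*\omega_B),
\]
a contradiction.
\end{proof}

\begin{theorem}\label{descent}
Let $f\colon X\to Z$ be a $K$-negative flat fibration of a smooth projective variety, of relative dimension $r$, and assume that \eqref{index} holds with $k\le r$. Suppose that every fiber $F$ satisfies one of the following conditions:
\begin{itemize}
\item[(I)] $\dim\Nslc(F)<k$;
\item[(II)] $\dim\Nslc(F)=k<r$, and no $k$-dimensional component $\Gamma$ of $\Nslc(F)$ has $H^k\cdot\Gamma=1$.
\end{itemize}
Then all fibers of $f$ are slc. Moreover, if $-K_X$ is nef then $-K_Z$ is nef, and if $X$ is Fano then $Z$ is Fano.
\end{theorem}
\begin{proof}
Under either condition we have $\dim\Nslc(F)<r$, so $F$ is generically reduced. Being Cohen--Macaulay, it is reduced. Theorem \ref{locus} then shows that $F$ is slc, and Proposition \ref{notAmple} applies.

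Assume that $-K_X$ is nef, and that $K_Z\cdot C>0$ for some irreducible curve $C\subset Z$. Since $-K_X$ is $f$-ample, the divisor $-K_X+a f^*K_Z$ is ample on $f^{-1}(C)$ for some integer $a\ge1$. Adding the nef divisor $(a-1)(-K_X)$, we see that $-K_X+f^*K_Z$ is ample on $f^{-1}(C)$. This contradicts Proposition \ref{notAmple}, so $-K_Z$ is nef.

Assume now that $X$ is Fano. If $K_Z\cdot C\ge0$ for an irreducible curve $C$, then $-K_X+f^*K_Z$ restricts on $f^{-1}(C)$ to the sum of an ample and a nef divisor. This is again impossible, so $-K_Z$ has positive degree on every curve. By the cone theorem, $\NE(X)$ is spanned by finitely many classes of curves. Every curve in $Z$ is the image of a curve in $X$, hence $\NE(Z)=f_*\NE(X)$ is polyhedral, and in particular closed. By Kleiman's criterion, $-K_Z$ is ample.
\end{proof}

\begin{remark}
Let $X$ be Fano and $r\ge2$, and suppose that all fibers have singular locus of dimension at most $1$. Taking $k=1$ and $H=-K_X$ in Theorems \ref{locus} and \ref{descent}, we see that $Z$ is Fano unless some fiber is singular along a smooth rational curve of anticanonical degree $1$. In particular, $Z$ is Fano if $X$ has pseudoindex at least $2$.
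\end{remark}

\section{Two hypersurface bundles}

\subsection{Setting}\label{settingConstruction}
Let $Z$ be a smooth projective variety, $L$ a Cartier divisor on $Z$, and $k\ge1$, $d\ge2$ two integers. We say that $k+1$ sections $a_0,\dots,a_k\in H^0(Z,\cO_Z(dL))$ are \emph{transverse} if, at every point of $Z$, those which vanish have linearly independent differentials. Fix such sections.

We define two hypersurfaces $X$ in projective bundles $\pi\colon Y=\PP(\mathcal{E})\to Z$. In both cases $\xi$ is the tautological divisor of $Y$, and $f:=\pi|_X$. A summand $\cO_Z(-bL)$ of $\mathcal{E}$ gives a fiber coordinate, which is a section of $\cO_Y(\xi+b\pi^*L)$.

\paragraph{The Fermat bundle.} Take $\mathcal{E}=\cO_Z^{\oplus(k+1)}\oplus\cO_Z(-L)^{\oplus(d-1)}$, with fiber coordinates $y_0,\dots,y_k,x_1,\dots,x_{d-1}$. Let $X\in|d\xi+d\pi^*L|$ be given by
\begin{equation}\label{fermat}
x_1^d+\dots+x_{d-1}^d+a_0y_0^d+\dots+a_ky_k^d=0.
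\end{equation}
The relative dimension is $r=k+d-2$.

\paragraph{The cuspidal bundle.} Here $d=6$. Take $\mathcal{E}=\cO_Z^{\oplus(k+1)}\oplus\cO_Z(-2L)\oplus\cO_Z(-3L)$, with fiber coordinates $y_0,\dots,y_k,x_1,x_2$. Let $X\in|3\xi+6\pi^*L|$ be given by
\begin{equation}\label{cusp}
x_1^3+y_0x_2^2+a_0y_0^3+\dots+a_ky_k^3=0.
\end{equation}
The relative dimension is $r=k+1$.

\begin{lemma}\label{smoothness}
In both cases $X$ is a smooth projective variety, $f\colon X\to Z$ is a flat fibration, and the singular locus of every fiber is supported on a linear space of dimension at most $k$. The fibers of the cuspidal bundle are integral. The fibers of the Fermat bundle are normal and integral if $d\ge4$.
\end{lemma}
\begin{proof}
The equations do not vanish identically on any fiber of $\pi$. So $f$ is flat, and its fibers are hypersurfaces of positive dimension in a projective space. In particular they are connected.

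Let $z\in Z$. We claim that the singular points of $f^{-1}(z)$ are given by
\begin{equation}\label{singular}
x_i=0\ \text{ for all }i,\qquad a_j(z)\,y_j=0\ \text{ for all }j.
\end{equation}
For \eqref{fermat} this is immediate. For \eqref{cusp}, the derivatives with respect to $x_1$, $x_2$ and $y_0$ give
\[
x_1=0,\qquad y_0x_2=0,\qquad x_2^2+3a_0(z)y_0^2=0.
\]
If $x_2\ne0$, the second equation gives $y_0=0$, which contradicts the third. So $x_2=0$, and the claim follows. The equations \eqref{singular} define a linear subspace of $\{x=0\}\simeq\PP^k$.

A singular point of $X$ is singular in its fiber, so it satisfies \eqref{singular}. At such a point the set $J:=\{j\mid y_j\ne0\}$ is non-empty, and $a_j(z)=0$ for all $j\in J$. In a local trivialization, the differential of the equation of $X$ in the directions of $Z$ is a linear combination of the differentials of the $a_j$, $j\in J$, with non-zero coefficients. It does not vanish, by transversality. Hence $X$ is smooth. Since the fibers are connected, $X$ is irreducible and $f_*\cO_X=\cO_Z$.

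A fiber of the cuspidal bundle has equation $x_1^3+p(x_2,y)=0$, where $p$ has degree exactly $2$ in $x_2$. Thus $-p$ is not a cube, and the equation is irreducible. A fiber of the Fermat bundle is singular in codimension at least $r-k=d-2$. For $d\ge4$ it is normal by Serre's criterion, and integral because it is connected.
\end{proof}

\subsection{Conditions for being Fano}
Set $u:=k+1$ for the Fermat bundle, and $u:=3k+1$ for the cuspidal bundle.

\begin{proposition}\label{criterion}
In both cases we have
\[
-K_X\sim k\xi|_X+f^*(-K_Z-L).
\]
If $-K_Z-L$ and $-K_Z-uL$ are ample on $Z$, then $X$ is Fano.
\end{proposition}
\begin{proof}
We have $-K_Y\sim(\operatorname{rk}\mathcal{E})\,\xi+\pi^*(-K_Z-\det\mathcal{E})$. In the two cases this reads
\[
(k+d)\xi+\pi^*\bigl(-K_Z+(d-1)L\bigr)\qquad\text{and}\qquad(k+3)\xi+\pi^*(-K_Z+5L).
\]
Subtracting the class of $X$ gives $N:=k\xi+\pi^*(-K_Z-L)$ in both cases, and the formula follows by adjunction.

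The vector bundle $\mathcal{G}:=\Sym^k\mathcal{E}\otimes\cO_Z(-K_Z-L)$ is a direct sum of line bundles $\cO_Z(-K_Z-jL)$ with $1\le j\le u$. Each $-K_Z-jL$ is a convex combination of $-K_Z-L$ and $-K_Z-uL$, so $\mathcal{G}$ is ample. The divisor $N$ is the pull-back of the tautological divisor of $\PP(\mathcal{G})$ under the relative Veronese embedding $Y\hookrightarrow\PP(\mathcal{G})$. Hence $N$ is ample, and so is $-K_X\sim N|_X$.
\end{proof}

\section{Fano manifolds over a non-Fano base}
When $L$ is not numerically trivial, the class $-K_Z$ lies outside the segment joining $-K_Z-L$ and $-K_Z-uL$. We now choose $Z$ so that this segment is contained in the ample cone, while $-K_Z$ is not.

\begin{lemma}\label{base}
Let $d\ge2$, $u\ge k+1$ and $s\ge1$ be integers. Set $m:=s(du-1)$ and
\[
Z:=\PP_{\PP^m}\bigl(\cO\oplus\cO(ds)^{\oplus u}\bigr).
\]
Let $\eta$ be the tautological divisor, $h$ the pull-back of a hyperplane of $\PP^m$, and $L:=\eta-sh$. Then:
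\begin{itemize}
\item[(i)] $-K_Z-L$ and $-K_Z-uL$ are ample;
\item[(ii)] $Z$ contains a smooth rational curve $\ell$ with $-K_Z\cdot\ell=1-s$;
\item[(iii)] $k+1$ general sections of $\cO_Z(dL)$ are transverse.
\end{itemize}
\end{lemma}
\begin{proof}
The divisor $\alpha\eta+\beta h$ is ample whenever $\alpha,\beta>0$. We have
\[
-K_Z\sim(u+1)\eta+(m+1-uds)h=(u+1)\eta+(1-s)h.
\]
Hence $-K_Z-L\sim u\eta+h$ and $-K_Z-uL\sim\eta+\bigl(1+(u-1)s\bigr)h$, which proves (i).

Let $q\in H^0(Z,\cO_Z(\eta))$ and $t_1,\dots,t_u\in H^0(Z,\cO_Z(\eta-dsh))$ be the fiber coordinates, and consider the section
\[
S:=\{t_1=\dots=t_u=0\}\simeq\PP^m.
\]
Since $q$ has no zeros on $S$, the divisor $\eta|_S$ is trivial. A line $\ell\subset S$ therefore has $-K_Z\cdot\ell=1-s$, which proves (ii).

For every form $p$ of degree $ds(d-1)$ on $\PP^m$, the product $p\,t_i^d$ is a section of $\cO_Z(dL)$. Thus $|dL|$ has no base points outside $S$. By Bertini's theorem, applied to each subset of the sections, $k+1$ general sections are transverse on $Z\setminus S$.

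It remains to look along $S$. Since $L|_S\sim-sh|_S$, every section of $\cO_Z(dL)$ vanishes on $S$. Its differential along $S$ is a section of
\[
\mathcal{N}_{S/Z}^{\vee}\otimes\cO_Z(dL)|_S\simeq\cO_{\PP^m}(ds)^{\oplus u}\otimes\cO_{\PP^m}(-ds)\simeq\cO_S^{\oplus u},
\]
that is, a constant vector in $\mathbb{C}^u$. The resulting linear map $H^0(Z,\cO_Z(dL))\to\mathbb{C}^u$ is surjective, because it sends the sections $t_iq^{d-1}$ to a basis. As $k+1\le u$, the differentials of $k+1$ general sections are linearly independent at every point of $S$. This proves (iii).
\end{proof}

\begin{theorem}\label{examples}
Let $1\le k\le r$ and $s\ge1$. There are a Fano manifold $X$, a flat fibration $f\colon X\to Z$ of relative dimension $r$ and a smooth rational curve $\ell\subset Z$, such that $-K_X$ is divisible by $k$ over $Z$, every fiber has singular locus of dimension at most $k$, and $-K_Z\cdot\ell=1-s$. The fibers can be taken integral if $k\le r-1$, and moreover normal if $k\le r-2$.
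\end{theorem}
\begin{proof}
If $k\ne r-1$, set $d:=r-k+2$ and $u:=k+1$. If $k=r-1$, set $d:=6$ and $u:=3k+1$. Let $Z$, $L$ and $\ell$ be as in Lemma \ref{base}, and choose transverse sections $a_0,\dots,a_k$ of $\cO_Z(dL)$. Let $X$ be the Fermat bundle in the first case, and the cuspidal bundle in the second.

In both cases the relative dimension is $r$. By Proposition \ref{criterion} and Lemma \ref{base}(i), $X$ is Fano and $-K_X$ is divisible by $k$ over $Z$. The statements on the fibers follow from Lemma \ref{smoothness}, since $k\le r-2$ means $d\ge4$ for the Fermat bundle.
\end{proof}

\begin{proof}[Proof of Corollary \ref{answer}]
Statement (i) is the case $k=1$ of Theorems \ref{descent} and \ref{examples}. Reduced curves and normal surfaces have isolated singularities, so (i) gives the positive parts of (ii) and (iii). Theorem \ref{examples} with $k=1$ gives a non-Fano base with integral fibers for every $r\ge2$, and with normal fibers for every $r\ge3$.
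\end{proof}

\begin{remark}
In the examples of Theorem \ref{examples} with $k<r$, the fibers over $\ell$ are cones whose singular locus is a linear space $\PP^k$. This space has dimension $k$ and degree $1$, which is exactly the case excluded by condition (II) of Theorem \ref{descent}.
\end{remark}

Table \ref{table} lists the first examples given by Lemma \ref{base} and Proposition \ref{criterion}, for $k=s=1$. Here $\dim Z=m+u$, and $-K_Z\sim(u+1)\eta$ is nef and big but not ample. We do not claim that these dimensions are minimal.

\begin{table}[h]
\centering
\begin{tabular}{|c|c||c|c|l|l|}
\hline
Bundle & $r$ & $\dim Z$ & $\dim X$ & Fibers over $\ell$ & All fibers are\\
\hline\hline
Fermat, $d=2$ & 1 & 5 & 6 & double lines & conics\\
\hline
Fermat, $d=3$ & 2 & 7 & 9 & three planes through a line & reduced\\
\hline
Cuspidal & 2 & 27 & 29 & cones over a cuspidal cubic & integral\\
\hline
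Fermat, $d=4$ & 3 & 9 & 12 & cones over a plane quartic & normal\\
\hline
\end{tabular}
\caption{Flat fibrations of Fano manifolds over a non-Fano base.}
\label{table}
\end{table}

\end{document}
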